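# A short proof of the Belolipetsky–Jones bound for arithmetic Riemann surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract*

Belolipetsky and Jones proved that each genus $g\ge2$ contains a compact arithmetic Riemann surface with at least $4(g-1)$ automorphisms, that infinitely many genera contain none with more, and that the first such genus is $24$. We give a simpler proof of all three statements. The upper bounds come from Burnside's transfer theorem and the Riemann–Hurwitz formula, and all the examples come from one construction with rotations of the Euclidean plane.

## 1. *Introduction*

Let $N(g)$ be the largest order of a group of automorphisms of a compact Riemann surface of genus $g\ge2$. Hurwitz [**9**] showed that $N(g)\le84(g-1)$, while Accola [**1**] and Maclachlan [**15**] showed that $N(g)\ge8(g+1)$. Each inequality is an equality infinitely often. Belolipetsky and Jones [**3**] studied the corresponding maximum $N_{\rm ar}(g)$ over arithmetic surfaces. They proved that
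$$N_{\rm ar}(g)\ge4(g-1)$$
for all $g\ge2$, that equality holds when $g-1$ is a prime $p\equiv23,47$ or $59$ mod $(60)$, and that it fails for all $g<24$.

To prove equality, they divide the surface by a normal subgroup of order $p$ and decompose the mod $p$ homology of the quotient, which has genus $2$. This uses Maschke's theorem, the splitting into holomorphic and antiholomorphic differentials, and a theorem of Serre. The primes below $84$ are treated separately, using a table of $74$ signatures and theorems of Frobenius and Zassenhaus on permutation groups. The genera below $24$ need Kazaz's classification [**13**] of coverings of hypermaps and several further constructions. A second proof for an infinite set of genera, sketched in [**3**, Remark 3.3], examines seventeen signatures in turn.

Surfaces of genus $p+1$ with many automorphisms were also studied by Accola [**2**, Ch. 7], and later in [**4**, **6**, **11**]. Izquierdo, Jones and Reyes-Carocca [**10**] classified the actions of groups of order divisible by $p$, again using homology modules and lists of signatures. Their classification contains our Lemma 3.5, but we make no use of it.

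The purpose of this note is to shorten the proof. We keep from [**3**] the choice of genera, the passage to a quotient of genus $2$, and the published facts about arithmetic groups. The rest of the upper bound is replaced with two observations, valid for the primes $p$ above:

- a group of automorphisms which maps onto $C_p$ has order at most $2p$;
- a group of automorphisms of order divisible by $p$ has a subgroup of index at most $2$ which maps onto $C_p$.

The first follows from the Riemann–Hurwitz formula and the second from Burnside's theorem. (Transfer is used for a different purpose in [**4**, §4].) Neither needs representation theory or a list of signatures, and the Sylow $p$-subgroup need not be shown to be normal. For the examples we use an explicit form of Macbeath's method of abelian coverings [**14**]. We claim no novelty for the resulting surfaces, several of which occur in [**3**, **4**, **13**].

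Section 2 states the results that we quote. In Section 3 we prove the bound and show that it is attained infinitely often. In Section 4 we show that it is attained for all the primes above, and for no genus below $24$.

## 2. *Basic facts*

General references for this section are [**7**, **12**]. A cocompact Fuchsian group $\Gamma$ of *signature* $(h;m_1,\dots,m_k)$ has a presentation
$$\Big\langle\,\alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\gamma_1,\dots,\gamma_k\ \Big|\ \gamma_j^{m_j}=\prod_i[\alpha_i,\beta_i]\prod_j\gamma_j=1\,\Big\rangle ,$$
and its quotient of the hyperbolic plane $\mathcal H$ has area
$$\mu(\Gamma)=2\pi\Big(2h-2+\sum_{j=1}^k\Big(1-\frac1{m_j}\Big)\Big)>0. \tag{1}$$
We leave out $h$ when it is $0$. A *surface group* is one with $k=0$.

Let $\mathcal S=\mathcal H/K$, where $K$ is a surface group of genus $g$. The subgroups of ${\rm Aut}(\mathcal S)$ are the groups $G=\Gamma/K$, where $\Gamma$ is a Fuchsian group containing $K$ as a normal subgroup. The periods $m_j$ are the orders of the non-trivial point stabilizers in $G$, and the Riemann–Hurwitz formula reads
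$$|G|\,\mu(\Gamma)=4\pi(g-1). \tag{2}$$
An epimorphism from $\Gamma$ to a finite group is a *surface-kernel epimorphism* (SKE) if its kernel is a surface group. This happens exactly when the image of each $\gamma_j$ has order $m_j$.

*Definition* 2.1. Take a quaternion algebra over a totally real number field, split at exactly one real place. The elements of norm $1$ in any order of this algebra give a Fuchsian group, and the groups commensurable with those obtained in this way are called *arithmetic*. The surface $\mathcal H/K$ is *arithmetic* if $K$ is.

In (2), therefore, $\mathcal S$ is arithmetic if and only if $\Gamma$ is. We quote three facts about cocompact arithmetic groups, all of which are also used in [**3**].

**(A)** Only finitely many numbers below any given bound occur as $\mu(\Gamma)$ with $\Gamma$ arithmetic (Borel [**5**]).

**(B)** Takeuchi's list [**17**, Theorem 3] of arithmetic triangle groups includes $(2,4,8)$, $(2,8,8)$, $(2,10,10)$, $(3,6,6)$ and $(5,5,5)$. For each cocompact group in the list, other than $(2,3,11)$ and $(2,3,16)$, the least common multiple of the periods is at most $42$.

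**(C)** If a group of signature $(2,2,2,n)$ is arithmetic then $n\le22$. For odd $n$ this comes from the classification by Maclachlan and Rosenberger [**16**]. For even $n$ there is a subgroup of index $2$ and signature $(1;n/2)$, and Takeuchi's classification [**18**] gives $n/2\le11$.

We also need Hurwitz's bound, Dirichlet's theorem on primes in progressions, Sylow's theorems, and the following result [**8**, IV.2.6].

**Burnside's theorem.** *If a Sylow subgroup $P$ of a finite group $H$ is central in $N_H(P)$, then $P$ has a normal complement in $H$. In particular, $H$ maps onto $P$.*

*Example* 2.1. Suppose that $\Gamma$ has genus $0$ and two even periods. Send the two corresponding generators to $-1$ and the others to $1$. The kernel has genus $0$, and its signature is obtained by halving these two periods, repeating each of the others, and deleting any $1$. Starting from $(2,4,8)$ we obtain an arithmetic group of signature $(2,2,2,4)$, and from this an arithmetic group of signature $(2,2,2,2,2)$.

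## 3. *The main results*

The first lemma will provide all our examples.

**LEMMA 3.1.** *Let $\Gamma$ be an arithmetic group of signature $(m_1,\dots,m_k)$, and let $\theta:\Gamma\to Q$ be a SKE whose kernel has genus $h$. Let $\chi:Q\to\mathbf C^*$ be a homomorphism, put $u_j=\chi\theta(\gamma_j)$, and suppose that $u_1,u_2,u_3\ne1$. If the ring $R=\mathbf Z[u_1,\dots,u_k]$ has an element $\lambda$ of norm $n>0$, then*
$$N_{\rm ar}(g)\ge n|Q|\qquad\text{for}\qquad g=n(h-1)+1 .$$

*Proof.* Define maps of $\mathbf C$ by
$$f_2(z)=u_2(z-1),\qquad f_3(z)=u_3z+1,\qquad f_j(z)=u_jz\quad(j\ne2,3).$$
Each $f_j$ is a rotation with multiplier $u_j$, so $f_j^{m_j}=1$. Since $f_2f_3(z)=u_2u_3z$, we also have $f_1\cdots f_k=1$. Thus $\gamma_j\mapsto f_j$ defines an action of $\Gamma$ on $\mathbf C$, in which $\gamma$ acts as $z\mapsto\chi\theta(\gamma)z+b(\gamma)$ with $b(\gamma)\in R$.

The group $\Delta=\ker\theta$ acts by translations, so $b$ is a homomorphism on $\Delta$. Moreover
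$$b(\gamma\delta\gamma^{-1})=\chi\theta(\gamma)\,b(\delta)\qquad(\gamma\in\Gamma,\ \delta\in\Delta),$$
so $I=b(\Delta)$ is an ideal of $R$. The rotations $f_1$ and $f_3$ have different centres, so their commutator is a non-trivial translation. Some positive power of it is induced by an element of $\Delta$, and hence $I\ne0$.

It follows that $I$ is a full lattice in the field of fractions of $R$, so $|I:\lambda I|=n$. Then $K=\{\delta\in\Delta\mid b(\delta)\in\lambda I\}$ has index $n$ in $\Delta$ and is normal in $\Gamma$. The surface $\mathcal H/K$ is arithmetic, has genus $n(h-1)+1$, and admits the group $\Gamma/K$ of order $n|Q|$. ∎

**LEMMA 3.2.** *For each $g\ge2$ we have $N_{\rm ar}(g)\ge4(g-1)$.*

*Proof.* Map the group of signature $(2,2,2,2,2)$ in Example 2.1 onto $Q=\{\pm1\}^2$ by sending its generators to
$$(-1,1),\quad(-1,1),\quad(-1,1),\quad(-1,-1),\quad(1,-1).$$
This is a SKE, and (2) gives $h=2$. Apply Lemma 3.1 with $\chi$ the first projection, $R=\mathbf Z$ and $\lambda=g-1$. ∎

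The next three lemmas hold for all compact Riemann surfaces, arithmetic or not. The first is well known.

**LEMMA 3.3.** *Let $p\ge7$ be prime. Then no surface of genus $2$ has an automorphism of order $p$. On a surface of genus $p+1$, an automorphism of order $p$ has no fixed points.*

*Proof.* If an automorphism of order $p$ has $t$ fixed points and the quotient has genus $h$, then
$$2g-2=p(2h-2)+t(p-1).$$
For $g=2$ we must have either $h=0$ and $(t-2)(p-1)=4$, or $h=1$ and $t(p-1)=2$. Both are impossible. For $g=p+1$ we have $t(p-1)=p(4-2h)$, so $p-1$ divides $4-2h\in\{0,2,4\}$. Hence $h=2$ and $t=0$. ∎

**LEMMA 3.4.** *Let $\mathcal S$ have genus $p+1$, where $p\ge7$ is prime. If a subgroup $H$ of ${\rm Aut}(\mathcal S)$ maps onto $C_p$, then $|H|\le2p$.*

*Proof.* Write $H=\Lambda/K$, where $\Lambda$ has signature $(h;m_1,\dots,m_k)$. By Lemma 3.3 no $m_j$ is divisible by $p$. The epimorphism $\Lambda\to C_p$ therefore kills every $\gamma_j$, so $h\ge1$.

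Suppose that $|H|>2p$. Then $\mu(\Lambda)<2\pi$ by (2), so (1) forces $h=k=1$. In particular $\mu(\Lambda)\ge\pi$, so $|H|\le4p$. The kernel $M$ of $H\to C_p$ thus has order $3$ or $4$. Such a group is abelian and has no automorphism of order $p$, so $H\cong M\times C_p$ is abelian. But then $\gamma_1=[\alpha_1,\beta_1]^{-1}$ lies in the torsion-free group $K$, a contradiction. ∎

**LEMMA 3.5.** *Let $\mathcal S$ have genus $p+1$, where $p\equiv23,47$ or $59$ mod $(60)$ is prime. If $p$ divides the order of $G\le{\rm Aut}(\mathcal S)$, then $|G|\le4p$.*

*Proof.* Let $P$ be a Sylow $p$-subgroup of $G$, with normalizer $N$ and centralizer $C$. By Lemma 3.3, $P$ acts freely, so its order divides $g-1=p$. Thus $P\cong C_p$, and $\mathcal S/P$ has genus $2$.

The group $N/P$ acts faithfully on $\mathcal S/P$, so by Lemma 3.3 its order has no prime factor greater than $5$. Its quotient $N/C$ embeds in ${\rm Aut}(P)\cong C_{p-1}$, and $p-1$ is not divisible by $3$, $4$ or $5$. Hence
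$$|N:C|\le2 .$$

We claim that $G$ has a subgroup $H\ge P$ of index at most $2$ such that $P$ is central in $N_H(P)$. If $N=C$ we take $H=G$, and if $N=G$ we take $H=C$. Otherwise $|N:C|=2$, and by Sylow's theorems $|G:N|$ is greater than $1$ and congruent to $1$ mod $(p)$. Hurwitz's bound gives
$$2\,|G:N|\,|C:P|=|G|/p\le84 ,$$
so $p=23$, $|G:N|=24$ and $C=P$. Thus $N$ is dihedral of order $46$.

In this last case, let $G$ act by conjugation on its $24$ Sylow $23$-subgroups. The subgroup $P$ fixes only itself, and so permutes the other $23$ cyclically. Hence $N$ acts on these as on the vertices of a regular $23$-gon. Each involution in $N$ is therefore a product of $11$ transpositions. The elements of $G$ inducing even permutations form a subgroup $H$ of index $2$ with $N_H(P)=H\cap N=P$, and the claim is proved.

By Burnside's theorem $H$ maps onto $C_p$, so Lemma 3.4 gives $|G|\le2|H|\le4p$. ∎

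**THEOREM 3.1.** *The inequality $N_{\rm ar}(g)\ge4(g-1)$ holds for every $g\ge2$, and it is an equality for infinitely many $g$.*

*Proof.* The inequality is Lemma 3.2. By (1) and (A), the values of $\mu(\Gamma)/4\pi$ for cocompact arithmetic groups with $\mu(\Gamma)<\pi$ form a finite set of fractions $r/s$. By Dirichlet's theorem there are infinitely many primes $p\equiv59$ mod $(60)$ exceeding all the numerators $r$.

For such a prime, suppose that $G=\Gamma/K$ acts on an arithmetic surface of genus $p+1$, with $|G|>4p$. Then (2) gives $\mu(\Gamma)<\pi$, and $r|G|=sp$ for one of these fractions. Thus $p$ divides $|G|$, contradicting Lemma 3.5. Hence $N_{\rm ar}(p+1)=4p$. ∎

## 4. *Extremal surfaces*

In the proof of Theorem 3.1, the size of $p$ served only to ensure that $p$ divides $|G|$. Using (B) and (C) in place of (A), we can show that $p\ge23$ is enough.

**LEMMA 4.1.** *Let $p\ge23$ be prime, and let $G$ be a group of automorphisms of an arithmetic surface of genus $p+1$. If $|G|>4p$, then $p$ divides $|G|$.*

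*Proof.* Write $G=\Gamma/K$, so that $\Gamma$ is arithmetic and $\mu(\Gamma)<\pi$. Let $L$ be the least common multiple of the periods of $\Gamma$, and put $a=L\mu(\Gamma)/2\pi$. By (1) and (2), $a$ is an integer with
$$0<a<L/2\qquad\text{and}\qquad a|G|=2pL .$$
It is therefore enough to show that $a<23$.

By (1), either $\Gamma$ is a triangle group, or it has signature $(2,2,2,n)$, or it has signature $(2,2,3,n)$ with $n\le5$. For $(2,3,11)$ and $(2,3,16)$ we have $a=5$. In all other cases (B) and (C) give $L\le44$, so $a<22$. ∎

Lemmas 3.2, 3.5 and 4.1 show that $N_{\rm ar}(p+1)=4p$ for every prime $p\equiv23,47$ or $59$ mod $(60)$. In particular, $N_{\rm ar}(24)=92$.

It remains to exceed the bound for $2\le g\le23$. Lemma 3.1 gives
$$N_{\rm ar}(g)\ge\frac{|Q|}{h-1}\,(g-1),$$
so we need SKEs with $|Q|>4(h-1)$. The groups $\Gamma$ below are arithmetic by (B) and Example 2.1. In each case the listed images generate $Q$, have the required orders and have product $1$, and $h$ is given by (2).

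*Example* 4.1. Let $\Gamma$ have signature $(2,2,2,4)$, and let $Q=\{\pm1\}\times D_4$, where $D_4$ is generated by involutions $x,y$ with product of order $4$. Send the generators to
$$(-1,1),\quad(-1,x),\quad(-1,y),\quad(-1,yx).$$
Here $|Q|=16$ and $h=3$. Taking $\chi$ to be the first projection and $\lambda=n\in\mathbf Z$, we obtain $N_{\rm ar}(g)\ge8(g-1)$ for every odd genus $g=2n+1$.

*Example* 4.2. Let $Q$ be generated by $\zeta=e^{2\pi i/d}$, where $d=5,6$ or $8$, and let $\chi$ be the inclusion. Each row of the following table defines a SKE with $h=2$ and $R=\mathbf Z[\zeta]$, so $N_{\rm ar}(g)\ge d(g-1)$ for $g=n+1$.

| $d$ | signature | images | $\lambda$ | $n$ | $g$ |
|---|---|---|---|---|---|
| $5$ | $(5,5,5)$ | $\zeta,\ \zeta,\ \zeta^3$ | $1,\ 1-\zeta,\ 2+\zeta$ | $1,5,11$ | $2,6,12$ |
| $6$ | $(3,6,6)$ | $\zeta^4,\ \zeta,\ \zeta$ | $1+\zeta,\ 2+\zeta,\ 3,\ 3+\zeta,\ 3+2\zeta,\ 4+\zeta$ | $3,7,9,13,19,21$ | $4,8,10,14,20,22$ |
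| $8$ | $(2,8,8)$ | $\zeta^4,\ \zeta,\ \zeta^3$ | $2+\zeta$ | $17$ | $18$ |

For $d=6$ the norm of $s+t\zeta$ is $s^2+st+t^2$. The other non-trivial norms are the values $\Phi_5(1)$, $\Phi_5(-2)$ and $\Phi_8(-2)$ of cyclotomic polynomials.

*Example* 4.3. Only $g=16$ remains. Let $\Gamma$ have signature $(2,10,10)$, and let $Q=\langle\zeta\rangle\times\{\pm1\}$ with $\zeta=e^{2\pi i/10}$. Send the generators to
$$(\zeta^5,-1),\quad(\zeta,1),\quad(\zeta^4,-1).$$
Here $|Q|=20$ and $h=4$. Take $\chi$ to be the first projection and $\lambda=1+\zeta$, which has norm $\Phi_{10}(-1)=5$. Then $g=16$ and $N_{\rm ar}(16)\ge100>60$.

Thus $N_{\rm ar}(g)>4(g-1)$ for $2\le g\le23$, which completes the proof of the explicit form of the theorem of [**3**]:

**THEOREM 4.1.** *If $g-1$ is a prime congruent to $23$, $47$ or $59$ mod $(60)$, then $N_{\rm ar}(g)=4(g-1)$. The first genus in which this equality holds is $24$.*

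## REFERENCES

[**1**] R. D. M. ACCOLA. On the number of automorphisms of a closed Riemann surface. *Trans. Amer. Math. Soc.* **131** (1968), 398–408.

[**2**] R. D. M. ACCOLA. *Topics in the Theory of Riemann Surfaces.* Lecture Notes in Math. **1595** (Springer-Verlag, 1994).

[**3**] M. BELOLIPETSKY and G. A. JONES. A bound for the number of automorphisms of an arithmetic Riemann surface. *Math. Proc. Camb. Phil. Soc.* **138** (2005), 289–299; arXiv:math/0306105.

[**4**] M. BELOLIPETSKY and G. A. JONES. Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime. *Glasgow Math. J.* **47** (2005), 379–393.

[**5**] A. BOREL. Commensurability classes and volumes of hyperbolic 3-manifolds. *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) **8** (1981), 1–33.

[**6**] M. D. E. CONDER, J. ŠIRÁŇ and T. W. TUCKER. The genera, reflexibility and simplicity of regular maps. *J. Eur. Math. Soc.* **12** (2010), 343–364.

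[**7**] H. M. FARKAS and I. KRA. *Riemann Surfaces.* Grad. Texts Math. **71** (Springer-Verlag, 1980).

[**8**] B. HUPPERT. *Endliche Gruppen I* (Springer-Verlag, 1967).

[**9**] A. HURWITZ. Über algebraische Gebilde mit eindeutigen Transformationen in sich. *Math. Ann.* **41** (1893), 403–442.

[**10**] M. IZQUIERDO, G. A. JONES and S. REYES-CAROCCA. Groups of automorphisms of Riemann surfaces and maps of genus $p+1$ where $p$ is prime. *Ann. Fenn. Math.* **46** (2021), 839–867.

[**11**] M. IZQUIERDO and S. REYES-CAROCCA. A note on large automorphism groups of compact Riemann surfaces. arXiv:1811.08371.

[**12**] S. KATOK. *Fuchsian Groups* (University of Chicago Press, 1992).

[**13**] M. KAZAZ. Finite Groups and Surface Coverings. Ph.D. thesis, University of Southampton (1997).

[**14**] A. M. MACBEATH. On a theorem of Hurwitz. *Proc. Glasgow Math. Assoc.* **5** (1961), 90–96.

[**15**] C. MACLACHLAN. A bound for the number of automorphisms of a compact Riemann surface. *J. London Math. Soc.* **44** (1969), 265–272.

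[**16**] C. MACLACHLAN and G. ROSENBERGER. Two-generator arithmetic Fuchsian groups, II. *Math. Proc. Camb. Phil. Soc.* **111** (1992), 7–24.

[**17**] K. TAKEUCHI. Arithmetic triangle groups. *J. Math. Soc. Japan* **29** (1977), 91–106.

[**18**] K. TAKEUCHI. Arithmetic Fuchsian groups with signature $(1;e)$. *J. Math. Soc. Japan* **35** (1983), 381–407.
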